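\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\FPC}{\mathrm{FPC}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sol}{\mathrm{Sol}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Undefinability of 2-to-2 Games over Almost Polynomial Alphabets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Dawar and Moln\'ar proved that for every $\delta>0$ there is an alphabet size $q$ for which no sentence of fixed-point logic with counting ($\FPC$) separates the satisfiable $2$-to-$2$ games from those of value below $\delta$. They give no bound on $q$, and their games have multiple edges. We show that $q=(1/\delta)^{(1+o(1))\log\log(1/\delta)}$ suffices, even for simple unweighted games. Since $q>2/\delta$ is necessary, this is optimal up to the $\log\log$ factor in the exponent. For $d$-to-$d$ games, with $d$ and $q$ powers of two and $d/\log q\to\infty$, we determine the threshold asymptotically: it is $(1+o(1))d/q$, the value of a random colouring. The proof is self-contained and does not use the expansion theorem for the Grassmann graph. We derive corresponding results for $2$-to-$1$ games and for simple unique games.
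\end{abstract}

\section{Introduction}

Many results on the hardness of approximation start from a label cover game, in which we colour the vertices of a graph so as to satisfy binary constraints on its edges. The usefulness of such a game depends on the shape of its constraints and on how small its soundness $\delta$ is in relation to its alphabet size $q$. Khot~\cite{Khot} conjectured that the soundness can be made arbitrarily small with unique or $2$-to-$1$ constraints. The $2$-to-$2$ theorem~\cite{KMS1,DKKMS,KMS2} established the second conjecture with imperfect completeness. Recently, Fei, Minzer and Wang~\cite{FMW} obtained perfect completeness for $4$-to-$1$ games, and preprints of OpenAI~\cite{OAI1,OAI2} give proofs of the $2$-to-$1$ conjecture with perfect completeness and of the unique games conjecture. These are $\NP$-hardness theorems for a sufficiently large alphabet.

Atserias and Dawar~\cite{AD} showed that gap problems can also be proved unconditionally undefinable in \emph{fixed-point logic with counting} ($\FPC$), and Tucker-Foltz~\cite{TF} obtained the first such gaps for unique games. Dawar and Moln\'ar~\cite{DM} then expressed the reduction behind the $2$-to-$2$ theorem in first-order logic. Their main theorem says that for every $\delta>0$ there is a $q$ such that $\FPC$ cannot separate the satisfiable $2$-to-$2$ games with $q$ labels from those of value below $\delta$.

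The size of $q$ in that theorem is inherited from the expansion theorem for the Grassmann graph. The sharp form of the expansion theorem is due to Ellis, Kindler and Lifshitz~\cite{EKL}. It says that a set which retains a $\delta$ fraction of its edges has density $2^{-O(\log^2(1/\delta))}$ in some restriction, and the square cannot be removed. A random colouring already achieves density $1/q$. This route therefore gives no information until $\log q$ is of order $\log^2(1/\delta)$.

In this paper we get below that barrier. For every sufficiently large power of two $q$, we show that $\FPC$ cannot separate the satisfiable $2$-to-$2$ games from those of value below
\[ 8\,q^{-1/(8+\log\log q)}. \]
Thus $\log q=(1+o(1))\log(1/\delta)\log\log(1/\delta)$ is enough. For $d$-to-$d$ games with $d\geq 100\log q$ a power of two, we obtain soundness
\[ \Bigl(1+13\sqrt{(\log q)/d}\Bigr)\,\frac dq . \]
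Every $d$-to-$d$ game has value at least $d/q$, so the second bound is asymptotically exact when $d/\log q\to\infty$. The first is optimal up to the factor $\log\log q$ in the exponent, which we have not been able to remove. Our games are simple and unweighted, as asked for in the conclusion of~\cite{DM}.

The second bound can be compared with the theorem of Minzer and Zheng~\cite{MZ}, who prove $\NP$-hardness with soundness $q^{-1+\epsilon}$. They have imperfect completeness, and $q^{\Omega(1)}$ labels project to each label. Taking $d=\Theta(\log q)$, we have perfect completeness and soundness $O((\log q)/q)$. This is the order of the approximation ratio achieved for arbitrary binary constraints by Kindler, Kolla and Trevisan~\cite{KKT}.

Our game is a version of the Grassmann test of~\cite{KMS1,DKKMS}, in the matrix form of~\cite{BKS}. We place it over the Hadamard predicate of Samorodnitsky and Trevisan~\cite{ST} (see also Chan~\cite{Chan}) in place of 3XOR, and we analyse it differently. First, $D$ steps of the $2$-to-$2$ test make one step of a $2^D$-to-$2^D$ test, so success probability $\delta$ becomes roughly $\delta^D$. Secondly, a colouring that beats a random one on the larger test must predict many of the $2^D-1$ parities of the $D$ bits which that test changes. Thirdly, on a random Hadamard system such predictions succeed with probability exponentially small in $2^D$. This is negligible once $2^D$ is a large multiple of $\log q$.

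Several ingredients have precedents. Conditioning on the label of a large common subspace is familiar from agreement testing~\cite{RS,IKW}, and the test of~\cite{ST} was used in~\cite{KMS1} for subspaces with small intersections. Our use of Lemma~\ref{lem:influence} is a form of the covering property~\cite{KS}. The local consistency of random linear systems is standard~\cite{BW,Tulsiani,AD}.

Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:reduction} states the main theorem, constructs the game and bounds its value. Section~\ref{sec:definable} shows that the game cannot be told apart from a satisfiable one, and Section~\ref{sec:conseq} treats $d$-to-$1$ games and unique games.

\section{Preliminaries}\label{sec:prelim}

Logarithms are to base two, and $z_+=\max(z,0)$.

\subsection{Label Cover Games}

A \emph{simple game} consists of a graph without loops or multiple edges, an alphabet $\Sigma$ of size $q$, and a relation $R\subseteq\Sigma^2$ for each edge. Its \emph{value} is the largest fraction of edges satisfied by a colouring of the vertices with elements of $\Sigma$. It is \emph{satisfiable} if the value is $1$. The game is \emph{$d$-to-$d$} if in each of its relations every label, on either side, is related to exactly $d$ labels. A \emph{unique game} is a $1$-to-$1$ game. A uniformly random colouring shows that a $d$-to-$d$ game has value at least $d/q$.

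We always take $\Sigma=\F^\ell$. For a subspace $H\leq\Sigma$ and $y\in\Sigma$, the relation
\[ R(y,H)=\{(b,b')\mid b+b'\in y+H\} \]
is symmetric and $|H|$-to-$|H|$. When $|H|=2$ it is a $2\leftrightarrow2$ constraint in the sense of~\cite{DM}.

As an intermediate step we use \emph{weighted games}. A weighted game $\Gamma$ is a vertex set together with a multiset of \emph{tests} $(u,v,R)$, where $u=v$ is allowed. We write $W(u,v,R)$ for the multiplicity of a test. A \emph{mixed colouring} gives each vertex a probability distribution on labels. On a test $(u,v,R)$ it draws labels for $u$ and $v$ independently, even if $u=v$. We write $\val^*(\Gamma)$ for the largest probability with which a mixed colouring passes a uniformly random test.

\subsection{Undefinability of Approximation}

We regard a simple game as a structure on its vertex set, with one binary relation for each possible constraint. The encoding of~\cite{DM}, in which constraints are elements, is obtained from ours by a first-order interpretation, so the results hold for it too. The problem $\mathrm{Gap}(c,s)$ is \emph{undefinable} for a family of games if no $\FPC$ definable class contains all those of value at least $c$ and none of value below $s$.

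\paragraph*{Counting Width}
We write $\mathbb A\equiv_k\mathbb B$ if the two structures agree on all sentences of first-order logic with counting that use at most $k$ variables. The \emph{counting width} of a class is the function taking $n$ to the least $k$ such that the class is closed under $\equiv_k$ among structures with at most $n$ elements. Classes definable in $\FPC$ have bounded counting width; see~\cite{Dawar}.

\paragraph*{The Bijective Game}
Hella~\cite{Hella} showed that $\mathbb A\equiv_k\mathbb B$ if Duplicator can play the following game with $k$ pairs of pebbles forever. In each round Spoiler lifts a pair, Duplicator gives a bijection $\pi$ between the universes, and Spoiler places the pair on some $a$ and $\pi(a)$. The pebbles must always define a partial isomorphism. We use the same game, and the same notation, for weighted games. There a partial isomorphism must preserve equality and all the multiplicities $W$.

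\subsection{Conditioning on One Coordinate}

Besides Hoeffding's inequality, we need one elementary fact from probability.

\begin{lemma}\label{lem:influence}
Let $\xi_1,\dots,\xi_K$ be independent, each uniform on a set of at most $Q$ elements, and let $g$ be a function of them with values in $[0,1]$. Then
\[ \frac1K\sum_{i=1}^K\max_s\bigl|\E[g\mid\xi_i=s]-\E g\bigr|\leq\sqrt{Q/K}. \]
\end{lemma}
\begin{proof}
The functions $g_i=\E[g\mid\xi_i]-\E g$ are projections of $g$ to mutually orthogonal subspaces, so $\sum_i\E g_i^2\leq1$. Also $\max|g_i|^2\leq Q\,\E g_i^2$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\section{The Reduction}\label{sec:reduction}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $q=2^\ell$ with $\ell\geq11$, and let $d=2^t$ with $1\leq t\leq\ell$. Put
\[ \delta(d,q)=\begin{cases}
\bigl(1+13\sqrt{\ell/d}\,\bigr)\,d/q & \text{if } d\geq100\ell,\\[2pt]
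2d^2\,q^{-t/(8+\log\ell)} & \text{if } d<100\ell.
\end{cases} \]
Then $\mathrm{Gap}(1,\delta(d,q))$ is undefinable in $\FPC$ for simple $d$-to-$d$ games with $q$ labels. Moreover, there is a $c=c(q)>0$ such that every separating class has counting width $\Omega(n^c)$.
\end{theorem}

For $d=2$ we have $\delta(2,q)\leq\delta$ as soon as $\ell/(8+\log\ell)\geq\log(8/\delta)$. This gives the following form of the main theorem of~\cite{DM}.

\begin{corollary}\label{cor:main}
As $\delta\to0$, there is an alphabet size $q\leq(1/\delta)^{(1+o(1))\log\log(1/\delta)}$ for which $\mathrm{Gap}(1,\delta)$ is undefinable in $\FPC$ for simple $2$-to-$2$ games.
\end{corollary}

For the rest of the paper, fix $\ell$ and $t$ as in the theorem and set
\[ D=\max\bigl(t,\lceil\log(100\ell)\rceil\bigr),\quad N=2^D-1,\quad \epsilon=\sqrt{6\ell/N},\quad Q=q^{D+1},\quad K=4q^{10}Q^3. \]
Then $D\leq\ell$ and $\epsilon\leq\frac14$. If $d\geq100\ell$, then $D=t$. Otherwise $t<D\leq8+\log\ell$.

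\subsection{Hadamard Systems}

Let $B=\F^D\setminus\{0\}$, so that $|B|=N$. A \emph{Hadamard system} $I$ has the set of Boolean variables $V=B\times[n]$ and a list of constraints. A constraint $e$ specifies, for each $\beta\in B$, a variable $v_\beta(e)\in\{\beta\}\times[n]$ and a bit $c_\beta(e)$. Its set of solutions $\Sol(e)$ consists of the assignments
\[ x^{e,s}\colon v_\beta(e)\mapsto c_\beta(e)+\beta\cdot s\qquad(s\in\F^D). \]
We write $I_0$ for the system with the same variables in each constraint and all the bits $c_\beta(e)$ equal to $0$.

\begin{lemma}\label{lem:base}
There are $\Delta,\gamma>0$ such that for every $n$ there is a Hadamard system with $\Delta n$ constraints and the following properties.
\begin{itemize}
\item[\rm(H1)] Any $r\leq\gamma n$ constraints contain at least $(N-\frac54)r$ distinct variables.
\item[\rm(H2)] For every $\psi\colon V\to[-1,1]$ and a uniformly random constraint $e$,
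\[ \E_e\Bigl(\frac1N\sum_{\beta\in B}(-1)^{c_\beta(e)}\psi(v_\beta(e))-\epsilon\Bigr)_+\leq q^{-3}. \]
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Delta=4Nq^6$ and $\gamma=(12\cdot2^N\Delta)^{-4}$. Choose all the variables $v_\beta(e)$ and bits $c_\beta(e)$ uniformly and independently.

Reveal the $Nr$ variables of $r$ given constraints one by one. Each repeats an earlier one with conditional probability at most $r/n$. So there are more than $5r/4$ repeats with probability at most $2^{Nr}(r/n)^{5r/4}$. There are at most $(3\Delta n/r)^r$ sets of $r$ constraints. Hence (H1) fails with probability at most
\[ \sum_{1\leq r\leq\gamma n}\bigl(3\cdot2^N\Delta\,(r/n)^{1/4}\bigr)^r\leq\sum_{r\geq1}4^{-r}=\tfrac13. \]

The left-hand side of (H2) is convex in $\psi$, so it suffices to consider the $2^{Nn}$ functions with values $\pm1$. For each of them it is the average of $\Delta n$ independent terms in $[0,1]$. By Hoeffding's inequality, each term has mean at most $\exp(-\epsilon^2N/2)=\exp(-3\ell)\leq q^{-3}/2$. By the same inequality, the average exceeds $q^{-3}$ with probability at most $\exp(-\Delta nq^{-6}/2)=\exp(-2Nn)$. So (H2) fails with probability less than $\frac12$.
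\end{proof}

\subsection{The Weighted Game}

For a constraint $e$ and a subspace $H\leq\Sigma$, let $\A_e(H)$ be the additive group of affine maps $\Sol(e)\to H$. These are the maps $x^{e,s}\mapsto y+\Lambda s$ with $y\in H$ and $\Lambda\colon\F^D\to H$ linear. In particular $|\A_e(\Sigma)|=Q$.

We identify maps on different constraints when they are the same function of at most one variable. Formally, an \emph{atom} is a pair $(S,m)$, with \emph{support} $S$, of one of three kinds:
\begin{itemize}
\item $S=\emptyset$ and $m\in\Sigma$;
\item $S$ is a variable and $m\colon\F\to\Sigma$ is a non-constant function of its value;
\item $S$ is a constraint $e$ and $m\in\A_e(\Sigma)$ has a linear part of rank at least $2$.
\end{itemize}
Each $m\in\A_e(\Sigma)$ determines an atom $[e,m]$, as follows. If $\Lambda=0$, the atom is $(\emptyset,y)$. If $\Lambda$ has rank $1$, then $\Lambda s=(\beta\cdot s)a$ for unique nonzero $\beta$ and $a$, and the atom is $\bigl(v_\beta(e),\ z\mapsto y+(z+c_\beta(e))a\bigr)$. Otherwise the atom is $(e,m)$.

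Let $\Omega$ be the set of pairs $\omega=(U,M)$, where $U=(e_1,\dots,e_K)$ is a tuple of constraints and $M=(m_1,\dots,m_K)$ has $m_i\in\A_{e_i}(\Sigma)$. We call $(e_i,m_i)$ the $i$th \emph{block}. Under the uniform measure on $\Omega$ the blocks are independent. Put $\A_U(H)=\prod_i\A_{e_i}(H)$, and for $Z\in\A_U(\Sigma)$ write $\omega+Z=(U,M+Z)$. A tuple $\mathbf y=(y_1,\dots,y_K)\in\Sigma^K$ is viewed as a tuple of constant maps, and $\bar{\mathbf y}=\sum_iy_i$. For $b\in\Sigma$, we write $\omega+b$ for $\omega+(b,0,\dots,0)$. The weighted game $\Gamma(I)$ is as follows.

\medskip\noindent\textbf{Vertices.}
The vertices are the $K$-tuples of atoms. Each $\omega\in\Omega$ determines the vertex $[\omega]=([e_i,m_i])_{i\leq K}$.

\medskip\noindent\textbf{Alphabet.}
The alphabet is $\Sigma=\F^\ell$.

\medskip\noindent\textbf{Tests.}
For each $\omega=(U,M)\in\Omega$, each $t$-dimensional subspace $H\leq\Sigma$, each $Z\in\A_U(H)$ and each $\mathbf y\in\Sigma^K$, there is one test
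\[ \bigl([\omega],\ [\omega+Z+\mathbf y],\ R(\bar{\mathbf y},H)\bigr). \]

All these relations are $d$-to-$d$. Replacing $\omega$ by $\omega+Z+\mathbf y$ exchanges the two vertices, so $W(u,v,R)=W(v,u,R)$.

\subsection{Colourings as Functions}

Assume from now on that $I$ satisfies (H2), and fix a mixed colouring of $\Gamma(I)$. Let $f(\omega)$ be the probability, over a uniform $\mathbf y\in\Sigma^K$ and the draw of a label, that the vertex $[\omega+\mathbf y]$ receives the label $\bar{\mathbf y}$. By a change of variable, $f(\omega+b)$ is the probability that it receives the label $\bar{\mathbf y}+b$. The function $f\colon\Omega\to[0,1]$ has these properties:
\begin{itemize}
\item[(F1)] $f(\omega)$ depends only on the vertex $[\omega]$;
\item[(F2)] $f(\omega+\mathbf y)=f(\omega+\bar{\mathbf y})$ for all $\mathbf y\in\Sigma^K$;
\item[(F3)] $\sum_{b\in\Sigma}f(\omega+b)=1$, and hence $\E f=1/q$.
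\end{itemize}

For a subspace $H\leq\Sigma$ define
\[ P_Hf(\omega)=\E_{Z\in\A_U(H)}\,f(\omega+Z). \]
This is an orthogonal projection on $L^2(\Omega)$. It preserves (F2) and (F3), though not (F1). Since $\A_U(H)+\A_U(H')=\A_U(H+H')$, we have
\begin{equation}\label{eq:product}
P_HP_{H'}=P_{H+H'}.
\end{equation}
Let $\lambda_j=\E_H\ip f{P_Hf}$, where $H$ is a uniformly random subspace of dimension $j$.

\begin{lemma}\label{lem:value}
The mixed colouring passes a random test with probability $qd\,\lambda_t$.
\end{lemma}
\begin{proof}
Adding a uniform tuple of constants to $\omega$ does not change its distribution. So we may take the two vertices to be $[\omega+\mathbf y]$ and $[\omega+Z+\mathbf y']$, with $\mathbf y,\mathbf y'$ independent and uniform, and the relation to be $R(\bar{\mathbf y}+\bar{\mathbf y}',H)$. The test is passed exactly when the labels are $\bar{\mathbf y}+b$ and $\bar{\mathbf y}'+b+h$ for some $b\in\Sigma$ and $h\in H$. For fixed $H$, this has probability
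\[ \sum_{b\in\Sigma}\sum_{h\in H}\E_{\omega,Z}\bigl[f(\omega+b)\,f(\omega+Z+b+h)\bigr]=qd\,\ip f{P_Hf}.\qedhere \]
\end{proof}

\subsection{Soundness for Subspaces of Dimension $D$}

Fix an injective linear map $\iota\colon\F^D\to\Sigma$, with image $E$. For each $\beta\in B$ fix $s_\beta\in\F^D$ with $\beta\cdot s_\beta=1$, independently of $\iota$, and let
\[ E_\beta=\iota(\beta^\perp),\qquad a_\beta=\iota(s_\beta). \]
Thus $E_\beta$ is a hyperplane of $E$, and $a_\beta\in E\setminus E_\beta$. Define
\[ F=P_Ef,\qquad F_\beta=P_{E_\beta}f,\qquad F_\beta^+(\omega)=F_\beta(\omega+a_\beta),\qquad O_\beta=\tfrac12(F_\beta-F_\beta^+). \]
The sign of $O_\beta$ is the colouring's prediction of the parity $\beta$. To make it continuous, let $\phi(z)=\max(-1,\min(1,q^2z))$. This function is odd and $q^2$-Lipschitz, and $|z|\leq z\phi(z)+q^{-2}$. Put
\[ \Psi=\frac1N\sum_{\beta\in B}\phi(O_\beta). \]
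The next lemma says that the predictions are very rarely biased in the same direction. It is the only place where (F1) and (H2) are used.

\begin{lemma}\label{lem:key}
$\E(\Psi-\epsilon)_+\leq2q^{-3}$.
\end{lemma}
\begin{proof}
Let $G=(\Psi-\epsilon)_+$, which has values in $[0,1]$, and let $\kappa=\sqrt{Q/K}$. Draw $\omega\in\Omega$ and $i\in[K]$ uniformly and independently. Write $\omega[i\leftarrow m]$ for $\omega$ with $m_i$ replaced by $m$.

\emph{Planting a constraint.} Let $\sigma_e\in\A_e(\Sigma)$ be the map $x^{e,s}\mapsto\iota(s)$, and let $\omega^*=\omega[i\leftarrow\sigma_{e_i}]$. Applying Lemma~\ref{lem:influence} to $m_1,\dots,m_K$, for each fixed $U$, gives
\begin{equation}\label{eq:plant}
\E\,G(\omega)\leq\E\,G(\omega^*)+\kappa.
\end{equation}

For $\beta\in B$ and $z\in\F$, let $\rho_{e,\beta,z}\in\A_e(\Sigma)$ be the map $x\mapsto\bigl(x(v_\beta(e))+c_\beta(e)+z\bigr)a_\beta$. Let $\omega_{\beta,z}=\omega[i\leftarrow\rho_{e_i,\beta,z}]$. The map $\sigma_e+za_\beta+\rho_{e,\beta,z}$ sends $x^{e,s}$ to $\iota(s+(\beta\cdot s)s_\beta)$, which lies in $E_\beta$. Now $F_\beta$ satisfies (F2) and is invariant under $\A_U(E_\beta)$. Hence $F_\beta(\omega^*+za_\beta)=F_\beta(\omega_{\beta,z})$, and so
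\begin{equation}\label{eq:odd}
O_\beta(\omega^*)=\tfrac12\bigl(F_\beta(\omega_{\beta,0})-F_\beta(\omega_{\beta,1})\bigr).
\end{equation}

\emph{Forgetting the constraint.} Let $F^i_\beta(\omega)$ be the average of $f(\omega+Z)$ over those $Z\in\A_U(E_\beta)$ whose $i$th component is zero. For each fixed $\omega$, Lemma~\ref{lem:influence} applied to the components of $Z$ gives $\E_i|F_\beta(\omega)-F^i_\beta(\omega)|\leq\kappa$. The pair $(i,\omega_{\beta,z})$ is distributed as $(i,\omega)$ conditioned on the event $m_i=\rho_{e_i,\beta,z}$, which has probability $1/Q$. Therefore
\[ \E\bigl|F_\beta(\omega_{\beta,z})-F^i_\beta(\omega_{\beta,z})\bigr|\leq Q\kappa. \]
Let $\widetilde\Psi$ be obtained from $\Psi(\omega^*)$ by replacing $F_\beta$ with $F_\beta^i$ in~\eqref{eq:odd}, for every $\beta$. As $\phi$ is $q^2$-Lipschitz,
\begin{equation}\label{eq:forget}
\E\bigl|\Psi(\omega^*)-\widetilde\Psi\bigr|\leq q^2Q\kappa.
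\end{equation}

\emph{Decoding.} Fix $i$ and all blocks other than the $i$th. The constraint $e_i$ remains uniform. By (F1), the number $F^i_\beta(\omega_{\beta,z})$ depends on $e_i$ and $z$ only through the atom $[e_i,\rho_{e_i,\beta,z}]$. This atom is determined by the variable $v_\beta(e_i)$, which also determines $\beta$, and by the bit $c_\beta(e_i)+z$. So there is a function $g\colon V\times\F\to[0,1]$, not depending on $e_i$, such that
\[ F^i_\beta(\omega_{\beta,z})=g\bigl(v_\beta(e_i),\,c_\beta(e_i)+z\bigr). \]
Let $\psi(v)=\phi\bigl(\frac12(g(v,0)-g(v,1))\bigr)$. Since $\phi$ is odd,
\[ \widetilde\Psi=\frac1N\sum_{\beta\in B}(-1)^{c_\beta(e_i)}\psi(v_\beta(e_i)), \]
and (H2) gives $\E(\widetilde\Psi-\epsilon)_+\leq q^{-3}$. Together with~\eqref{eq:plant} and~\eqref{eq:forget}, this yields $\E\,G\leq q^{-3}+2q^2Q\kappa=2q^{-3}$.
\end{proof}

\begin{proposition}\label{prop:large}
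$\lambda_D\leq(1+5\epsilon)\,q^{-2}$.
\end{proposition}
\begin{proof}
First keep $\iota$ fixed, and let $A_\beta=\frac12(F_\beta+F_\beta^+)$. Since $0\leq|O_\beta|\leq A_\beta$, we have pointwise
\[ F_\beta F_\beta^+=A_\beta^2-O_\beta^2\geq(A_\beta-|O_\beta|)^2\geq2F\,(A_\beta-|O_\beta|)-F^2. \]
The function $F$ is invariant under $\A_U(E)$, which includes the shift by $a_\beta$. So $\E[FA_\beta]=\E[FF_\beta]=\E[Ff]=\E F^2$, and
\begin{equation}\label{eq:lower}
\E[F_\beta F_\beta^+]\geq\E F^2-2\,\E\bigl[F|O_\beta|\bigr].
\end{equation}

The shift by $a_\beta$ fixes $F$ and $A_\beta$ and negates $O_\beta$, so $\E[FA_\beta\phi(O_\beta)]=0$. Also, $F\phi(O_\beta)$ is invariant under $\A_U(E_\beta)$. As $F_\beta=A_\beta+O_\beta$, these two facts give
\[ \E[FO_\beta\phi(O_\beta)]=\E[FF_\beta\phi(O_\beta)]=\E[fF\phi(O_\beta)]. \]
Use $|z|\leq z\phi(z)+q^{-2}$ and $\E F=1/q$, and average over $\beta$. Since $0\leq fF\leq1$, Lemma~\ref{lem:key} gives
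\[ \frac1N\sum_\beta\E\bigl[F|O_\beta|\bigr]\leq\E[fF\Psi]+q^{-3}\leq\epsilon\,\E F^2+\E(\Psi-\epsilon)_++q^{-3}\leq\epsilon\,\E F^2+3q^{-3}. \]
Substituting in~\eqref{eq:lower}, we obtain
\begin{equation}\label{eq:main}
(1-2\epsilon)\,\E F^2\leq\frac1N\sum_\beta\E[F_\beta F_\beta^+]+6q^{-3}.
\end{equation}

Now let $\iota$ be a uniformly random injective linear map. The average of $\E F^2=\ip f{P_Ef}$ is $\lambda_D$. Given $E_\beta$, the vector $a_\beta$ is uniform in $\Sigma\setminus E_\beta$. By (F3),
\[ \sum_{a\notin E_\beta}F_\beta(\omega+a)=1-|E_\beta|\,F_\beta(\omega). \]
Hence, given $E_\beta$, the average of $\E[F_\beta F_\beta^+]$ is
\[ \frac{q^{-1}-|E_\beta|\,\E F_\beta^2}{q-|E_\beta|}\leq\frac{q^{-1}-|E_\beta|\,q^{-2}}{q-|E_\beta|}=q^{-2}. \]
So~\eqref{eq:main} gives $\lambda_D\leq q^{-2}(1+6/q)/(1-2\epsilon)$. As $12/q\leq\epsilon\leq\frac14$, this is at most $q^{-2}(1+4\epsilon+12/q)\leq q^{-2}(1+5\epsilon)$.
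\end{proof}

\subsection{Soundness for Smaller Subspaces}

\begin{proposition}\label{prop:sound}
There is a $\delta_0<\delta(d,q)$, depending only on $d$ and $q$, such that $qd\,\lambda_t\leq\delta_0$. Consequently $\val^*(\Gamma(I))\leq\delta_0$.
\end{proposition}
\begin{proof}
If $d\geq100\ell$, then $t=D$ and we take $\delta_0=(1+5\epsilon)d/q$. Here $5\epsilon=5\sqrt{6\ell/(d-1)}<13\sqrt{\ell/d}$.

Suppose instead that $t<D$. Let $T=\E_{a\in\Sigma}P_{\langle a\rangle}$, an average of orthogonal projections and hence positive semidefinite. By~\eqref{eq:product}, $T^j$ is the average of $P_{\langle a_1,\dots,a_j\rangle}$ over independent uniform $a_1,\dots,a_j\in\Sigma$.

The vectors $a_1,\dots,a_D$ are linearly dependent with probability at most $2^D/q$. Otherwise they span a uniformly random subspace of dimension $D$. Since $\ip ff\leq1/q$, Proposition~\ref{prop:large} gives
\[ \ip f{T^Df}\leq\lambda_D+2^Dq^{-2}\leq2^{D+1}q^{-2}. \]
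Next, extend the span of $a_1,\dots,a_t$ at random to a subspace of dimension $t$. This subspace is uniformly distributed, and enlarging $H$ cannot increase $\ip f{P_Hf}$. So $\lambda_t\leq\ip f{T^tf}$. H\"older's inequality in an eigenbasis of $T$ now yields
\[ \lambda_t\leq\ip ff^{1-t/D}\,\ip f{T^Df}^{t/D}\leq q^{-1}\bigl(2^{D+1}/q\bigr)^{t/D}=q^{-1}d\,(2/q)^{t/D}. \]
We take $\delta_0=d^2(2/q)^{t/D}$, which is less than $\delta(d,q)$ because $t<D\leq8+\log\ell$. The last assertion follows from Lemma~\ref{lem:value}.
\end{proof}

\section{Definability}\label{sec:definable}

Let $I$ be a system given by Lemma~\ref{lem:base}, with $n$ large. We show that $\Gamma(I_0)$ is satisfiable and indistinguishable from $\Gamma(I)$, and we then make both games simple.

\subsection{Perfect Completeness}

The all-zero assignment satisfies $I_0$. Colour each vertex of $\Gamma(I_0)$ with the sum of the values of its $K$ atoms at this assignment. The colours of $[\omega]$ and $[\omega+Z+\mathbf y]$ then differ by $\bar{\mathbf y}$ plus a sum of values of the components of $Z$. These values lie in $H$, so every test is passed.

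\subsection{Local Solutions}

\begin{lemma}\label{lem:local}
There are non-empty sets $\Sol(Y)\subseteq\F^Y$, for $Y\subseteq V$ with $|Y|\leq\gamma n/4$, with the following properties. Every element of $\Sol(Y)$ satisfies the constraints of $I$ whose variables lie in $Y$. If $Y\subseteq Y'$, then restriction maps $\Sol(Y')$ onto $\Sol(Y)$.
\end{lemma}
\begin{proof}
A constraint $e$ is equivalent to the set of equations $\sum_{\beta\in J}x(v_\beta(e))=\sum_{\beta\in J}c_\beta(e)$, where $J$ ranges over the subsets of $B$ that sum to zero. Such a set has at least three elements unless it is empty. A \emph{derivation} chooses one such set $J_e$ for each $e$ and adds up the equations. Its \emph{size} is the number of non-empty sets $J_e$.

A derivation of size $r\leq\gamma n$ involves at least $3r$ occurrences of variables. By (H1), at most $5r/4$ of them repeat an earlier occurrence. So at least $3r-2\cdot5r/4=r/2$ variables occur exactly once, and these remain in the sum.

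Let $\mathcal E(Y)$ be the set of equations in the variables $Y$ that have a derivation of size at most $\gamma n/2$. The sum of two of them has a derivation of size at most $\gamma n$. By the previous paragraph, that size is at most $2|Y|\leq\gamma n/2$. So $\mathcal E(Y)$ is closed under addition. By the same paragraph, it does not contain $0=1$. Let $\Sol(Y)$ be its non-empty set of solutions.

Derivations of size one give the first property. For the second, the linear consequences of $\mathcal E(Y')$ that involve only the variables $Y$ are exactly the members of $\mathcal E(Y)$. Hence $\Sol(Y)$ is the projection of $\Sol(Y')$.
\end{proof}

\subsection{A Strategy for Duplicator}

Let $x\in\Sol(Y)$, and let $(S,m)$ be an atom of $I$ whose support has its variables in $Y$. Define the atom $\tau_x(S,m)=(S,m^x)$ of $I_0$ by $m^x(z)=m(z+x|_S)$. If $S$ is a constraint, this makes sense because adding $x|_S$ is an affine bijection from its solutions in $I_0$ to its solutions in $I$.

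For each such support, $\tau_x$ is a bijection between the atoms of $I$ and those of $I_0$ with that support. For a constraint $e$ within $Y$, the map $m\mapsto m^x$ is an isomorphism between the two versions of $\A_e(H)$. It fixes the constant maps, and $\tau_x[e,m]=[e,m^x]$. We apply $\tau_x$ to vertices componentwise.

\begin{lemma}\label{lem:duplicator}
If $(k+1)KN\leq\gamma n/4$, then $\Gamma(I)\equiv_k\Gamma(I_0)$.
\end{lemma}
\begin{proof}
Let $Y$ be the set of variables in the supports of the pebbled vertices of $\Gamma(I)$, so that $|Y|\leq kKN$. Duplicator maintains an $x\in\Sol(Y)$ such that each pebbled vertex $u$ is matched with $\tau_x(u)$.

When Spoiler lifts a pair of pebbles, she restricts $x$ to the remaining variables. For each $K$-tuple of supports she extends $x$ to a local solution $x'$ that also covers those supports, using Lemma~\ref{lem:local}. She maps the vertices with these supports by $\tau_{x'}$. This defines a bijection, and the invariant is kept wherever Spoiler plays.

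It remains to check that such a position is a partial isomorphism. Equality is preserved because $\tau_x$ is injective. Let $u,v$ be pebbled vertices, possibly equal. For each tuple $U$ of constraints, extend $x$ to a local solution $x_U$ covering the variables of $U$. Translating $M$ and $Z$ by $x_U$, while keeping $H$ and $\mathbf y$, is a bijection between the tests of $\Gamma(I)$ and of $\Gamma(I_0)$ that arise from $U$. It keeps the relation of a test and applies $\tau_{x_U}$ to its vertices. The map $\tau_{x_U}$ is injective and agrees with $\tau_x$ on $u$ and $v$. Summing over $U$ shows that $(u,v,R)$ and $(\tau_xu,\tau_xv,R)$ have the same multiplicity.
\end{proof}

\subsection{Defining the Simple Game}

Call a weighted game \emph{symmetric} if all its relations are symmetric and $W(u,v,R)=W(v,u,R)$. Call it \emph{bipartite} if its vertices are divided into two sides and every test goes from the left side to the right.

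\begin{lemma}\label{lem:simple}
Fix $0<\eta<1$. To each symmetric or bipartite weighted game $\Gamma$ with $L$ tests we can associate a simple game $\Gamma'$, using the same relations and $O(L^2)$ times as many vertices, such that:
\begin{enumerate}
\item the value of $\Gamma'$ is at most $\val^*(\Gamma)+\eta$;
\item if a colouring passes a fraction $\alpha$ of the tests of $\Gamma$, then $\Gamma'$ has value at least $\alpha-\eta$, and $\Gamma'$ is satisfiable if $\alpha=1$;
\item if $\Gamma_1\equiv_k\Gamma_2$ and both have $L$ tests, then $\Gamma_1'\equiv_k\Gamma_2'$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\zeta=\eta/(4q^2)$ and $p=\lceil16L^2/\zeta^2\rceil$. Fix an assignment of a number $\nu(i,i')=\nu(i',i)\in[L]$ to each pair of distinct elements of $[p]$ such that, for all $j\in[L]$ and $X,X'\subseteq[p]$,
\begin{equation}\label{eq:quasi}
\Bigl|\#\{(i,i')\in X\times X'\mid i\neq i',\ \nu(i,i')=j\}-\frac{|X||X'|}L\Bigr|\leq\frac{\zeta p^2}L.
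\end{equation}
Such an assignment exists. For a random one, the expected count is within $p/L$ of $|X||X'|/L$. So, by Hoeffding's inequality, each of the $L4^p$ conditions fails with probability at most $2\exp(-\zeta^2p^2/(4L^2))\leq2\exp(-4p)$.

For each pair $(u,v)$, list the relations of the tests on it, with multiplicity, in a fixed order of the relations. The vertices of $\Gamma'$ are the pairs $(u,i)$ with $i\in[p]$. For $i\neq i'$, join $(u,i)$ to $(v,i')$ by the relation in position $\nu(i,i')$ of the list for $(u,v)$, if the list is that long. This gives a simple game. In the symmetric case each edge is described twice, consistently, which does not affect the fractions below.

By~\eqref{eq:quasi}, each test gives rise to between $(1-\zeta)p^2/L$ and $(1+\zeta)p^2/L$ ordered pairs. Giving $(u,i)$ the colour of $u$ therefore proves~(2).

Conversely, a colouring of $\Gamma'$ gives a mixed colouring of $\Gamma$, in which $u$ receives the colour of a random $(u,i)$. Apply~\eqref{eq:quasi} to the colour classes of the copies of $u$ and of $v$, for each test $(u,v,R)$ and each pair of labels in $R$. At most $(\val^*(\Gamma)+q^2\zeta)p^2$ ordered pairs are satisfied, out of at least $(1-\zeta)p^2$. This proves~(1).

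For~(3), Duplicator follows her strategy on the first coordinate and leaves the second unchanged.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

The games $\Gamma(I)$ and $\Gamma(I_0)$ are symmetric. They have the same number $O(n^K)$ of tests, and $O(n^K)$ vertices. Apply Lemma~\ref{lem:simple} to both, with $\eta<\delta(d,q)-\delta_0$. We obtain two simple $d$-to-$d$ games with $O(n^{3K})$ vertices. One is satisfiable. The other has value below $\delta(d,q)$, by Proposition~\ref{prop:sound}. By Lemma~\ref{lem:duplicator}, they are $\equiv_k$-equivalent for some $k=\Omega(n)$.

This holds for all large $n$. So on structures of size $n'$, a separating class has counting width $\Omega\bigl((n')^{1/(3K)}\bigr)$, and it is not definable in $\FPC$. Since $K$ is bounded in terms of $q$, the theorem follows.\qed

\section{Consequences}\label{sec:conseq}

In this section $q$, $d$ and $\delta(d,q)$ are as in Theorem~\ref{thm:main}.

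\subsection{$d$-to-$1$ Games}

A \emph{$d$-to-$1$ game} is bipartite, with $q$ labels on the left and $q/d$ on the right. Each constraint is a map from left labels to right labels whose fibres all have size $d$.

\begin{theorem}
$\mathrm{Gap}\bigl(1,\sqrt{\delta(d,q)}\bigr)$ is undefinable in $\FPC$ for simple $d$-to-$1$ games with $q$ left labels. In particular, soundness $3\,q^{-1/(16+2\log\log q)}$ is attained by $2$-to-$1$ games.
\end{theorem}
\begin{proof}
The left vertices are those of $\Gamma(I)$. The right vertices are the triples $(U,H,M+\A_U(H))$ with $\dim H=t$. Their labels are the elements of $\Sigma/H$, numbered in a fixed way for each $H$. For each $\omega=(U,M)$, $H$ and $\mathbf y$, we test $[\omega+\mathbf y]$ against $(U,H,M+\A_U(H))$, with the map $b\mapsto b+\bar{\mathbf y}+H$.

The game built from $I_0$ is satisfied by evaluating at zero. The proof of Lemma~\ref{lem:duplicator} applies unchanged: a right vertex has supports $U$, and $\tau_x$ translates its coset.

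For soundness, define $f$ from the left colouring as before. A right vertex $(U,H,M+\A_U(H))$ with label $b+H$ passes its tests with probability $d\,P_Hf(\omega+b)$. As $P_Hf(\omega+b')$ is constant for $b'\in b+H$, this is at most
\[ \Bigl(d\sum_{b'\in\Sigma}P_Hf(\omega+b')^2\Bigr)^{1/2}. \]
By concavity, the overall probability is at most $\sqrt{qd\,\lambda_t}\leq\sqrt{\delta_0}$. Now apply Lemma~\ref{lem:simple} with $\eta$ small.
\end{proof}

\subsection{Unique Games}

\begin{theorem}\label{thm:ug}
$\mathrm{Gap}\bigl(1/d,\ \delta(d,q)/d\bigr)$ is undefinable in $\FPC$ for simple unique games with $q$ labels.
\end{theorem}
\begin{proof}
In $\Gamma(I)$ and $\Gamma(I_0)$, replace each test with relation $R(y,H)$ by the $d$ tests with relations $R(y+h,\{0\})$, for $h\in H$. This divides the success probability of every mixed colouring by $d$, and it preserves $\equiv_k$. Lemma~\ref{lem:simple} then gives equivalent simple unique games with the same number $L'$ of edges. One has value at least $1/d-\eta$, and the other has value at most $\delta_0/d+\eta$.

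Add $\lceil2\eta L'\rceil$ isolated edges, with equality constraints, to both games. They remain equivalent. The first value becomes at least $1/d$. For large $n$, the second becomes at most $\delta_0/d+4\eta$, which is less than $\delta(d,q)/d$ when $\eta$ is small.
\end{proof}

With $d=2$, this gives the gap $(\frac12,\delta)$ for simple games, for every $\delta>0$ and with the alphabet size of Corollary~\ref{cor:main}. Dawar and Moln\'ar~\cite{DM} proved that gap with multiple edges and suggested that it should hold without them. It improves the gap $(\frac12,\frac13+\delta)$ of Tucker-Foltz~\cite{TF}. With $100\ell\leq d<200\ell$, Theorem~\ref{thm:ug} shows that $\FPC$ cannot approximate unique games within a factor $o(q/\log q)$.

\section{Conclusion}

We have shown that the undefinability of $2$-to-$2$ games with perfect completeness holds for simple games over alphabets of almost polynomial size. For $d$-to-$d$ games with $d$ much larger than $\log q$, no $\FPC$ sentence can certify asymptotically more than a random colouring achieves, even on satisfiable instances.

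The main question left open is whether $q=(1/\delta)^{O(1)}$ suffices for $d=2$. Our argument needs a Hadamard constraint on about $\log q$ variables, and hence about $\log\log q$ steps of the test. That is the source of the remaining factor in the exponent. It would also be interesting to determine the best exponent $c$ in the bound on the counting width, since ours is only $q^{-O(\log\log q)}$ for $d=2$.

\end{document}
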